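# A short proof of Takens' embedding theorem with a continuous observable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gutman's topological version of Takens' theorem, at full strength. The proof makes no distinction between periodic and aperiodic pairs of points, or between pairs on the same orbit and pairs on different orbits. It uses no general position argument and no linear algebra. Besides the definition of covering dimension, it needs only partitions of unity and the theorems of Tietze and Baire.

## 1. The theorem and what is new

Let $P_n$ denote the set of periodic points of period at most $n$. Dimension means Lebesgue covering dimension, with $\dim\emptyset=-1$. Function spaces carry the supremum metric.

**Theorem A** (Gutman [G16, Theorem 1.1]). *Let $X$ be a compact metric space with $\dim X=d<\infty$, and let $T\colon X\to X$ be continuous and injective. Assume that $\dim P_n<n/2$ for $1\le n\le 2d$. Then the functions $h\in C(X,[0,1])$ for which*
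$$\Phi_h(x)=\bigl(h(x),h(Tx),\dots,h(T^{2d}x)\bigr)$$
*is an embedding form a dense $G_\delta$ set.*

### Earlier proofs

Theorem A is the topological counterpart of results of Takens [T] and of Sauer, Yorke and Casdagli [SYC]. The proofs known to me use Baire's theorem, as this one does. Their work lies in sorting the pairs $(x,y)$ by the relative position of the two orbits, and then perturbing $h$ for each type of pair.

- Gutman [G16] uses three classes of pairs, with subcases, and imports several results from [G15].
- Gutman, Qiao and Szabó [GQS, §2] give a complete proof for homeomorphisms, with nine cases.
- Achigar, Artigue and Monteverde [AAM, §4] give a shorter proof, which extends to locally injective maps. They use separate lemmas for the different types of pairs.
- Gutman, Levin and Meyerovitch [GLM, Theorem 1.5] prove a general theorem on finite families of injective maps $g_i$, which implies Theorem A. They cover the space of pairs by "coherent" sets, on each of which the pattern of coincidences among all the points $g_i(x)$ and $g_j(y)$ is constant.

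Kato [Ka] proves related results for noninjective maps whose periodic points form a set of dimension at most zero. The recent embedding theorems of Meyerovitch [M] and Shi [S] concern the infinite orbit map rather than $2d+1$ delays.

### What is new

The contribution is the proof, which **removes the classification of pairs**.

Near one point, we construct finitely many small disjoint compact sets whose union contains a majority of each orbit segment (Lemma 1). Near a second point we do the same, independently and at a much finer scale. The union of the two constructions still consists of small disjoint compact sets, however they overlap (Lemma 2). A function taking distinct constant values on these sets then separates the two points (Proposition 3). We never need to know whether or how their orbits meet.

The ingredients have precedents.

- Lemma 1 is a form of the covering trick of Kolmogorov [Ko] and Ostrand [O]. For its use in dynamics see Levin [L] and [M, §2].
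- Lemma 2 is the "saturated union" trick familiar from asymptotic dimension [BD].
- Assigning distinct constants to small disjoint sets goes back to [Ko], and is used for delay maps in [Ka].
- To my recollection, [GLM, §5] applies a majority count like the one in Proposition 3 to Ostrand covers, and treats intersecting orbit segments separately. I claim no priority for the count.

No result of these papers is used below. Section 2 is the whole proof.

## 2. Proof of Theorem A

Recall that $\dim A\le a$ means that every finite open cover of $A$ has a finite open refinement in which no point lies in more than $a+1$ sets. It follows directly that passing to a closed subset does not increase dimension.

Write
$$O(x)=\{x,Tx,\dots,T^{2d}x\}.$$
This is a set, so repeated points count once. Put $X_n=\{x:T^nx=x\}$ for $1\le n\le 2d$, and put $X_{2d+1}=X$.

A **base of height $n$** is a nonempty compact set $A\subset X_n$ whose *levels* $A,TA,\dots,T^{n-1}A$ are pairwise disjoint. The hypotheses of the theorem give $\dim A<n/2$. For $x\in A$, the set $O(x)$ consists of the $n$ distinct points $x,\dots,T^{n-1}x$.

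An **$\eta$-dust** is a union of finitely many pairwise disjoint nonempty compact subsets of $X$, each of diameter less than $\eta$. These subsets are its *grains*.

**Lemma 1.** *For every base $A$ and every $\eta>0$, there is an $\eta$-dust that contains more than half of the points of $O(x)$ for every $x\in A$.*

*Proof.* Let $n$ be the height of $A$, and let $a=\dim A<n/2$. By uniform continuity, $A$ has a finite cover $\mathcal U$ by relatively open sets such that no point lies in more than $a+1$ of them, and $\operatorname{diam}T^iU<\eta$ for all $U\in\mathcal U$ and $0\le i<n$. Let $(\varphi_U)$ be a partition of unity on $A$ subordinate to $\mathcal U$. Choose disjoint nonempty open intervals $J_0,\dots,J_{n-1}\subset\bigl(0,\frac1{a+1}\bigr)$, and put
$$E_i=\{x\in A:\ \varphi_U(x)\notin J_i\text{ for all }U\in\mathcal U\},\qquad C=\bigcup_{i=0}^{n-1}T^iE_i .$$

Fix $x\in A$. At most $a+1$ of the numbers $\varphi_U(x)$ are nonzero. The largest is therefore at least $\frac1{a+1}$, and lies to the right of every $J_i$. So at most $a$ of the intervals contain one of these numbers. Hence $T^ix\in C$ for at least $n-a>n/2$ indices $i<n$.

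It remains to find the grains. At a point of $E_i$, each $\varphi_U$ lies either to the left or to the right of $J_i$. Sorting points by these alternatives splits $E_i$ into finitely many disjoint nonempty compact sets. On each of them some $\varphi_U$ lies to the right of $J_i$, so that set is contained in $U$. Their images under $T^i$ thus have diameter less than $\eta$. All these images, for all $i<n$, are pairwise disjoint, because $T^i$ is injective and the levels are disjoint. ∎

**Lemma 2.** *For every $\eta$-dust $C$ there is $\gamma>0$ such that $C\cup C'$ is an $\eta$-dust for every $\gamma$-dust $C'$.*

*Proof.* Choose $\gamma\in(0,\eta)$ smaller than the distance between any two distinct grains of $C$, and such that $\operatorname{diam}K+2\gamma<\eta$ for every grain $K$ of $C$. Each grain of $C'$ then meets at most one grain of $C$. Enlarge each grain of $C$ by the grains of $C'$ that meet it, and keep the other grains of $C'$ as they are. The resulting compact sets are pairwise disjoint and have diameter less than $\eta$. ∎

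In the next statement, the levels of $A$ are allowed to meet those of $B$.

**Proposition 3.** *If $A$ and $B$ are disjoint bases, then*
$$D(A,B)=\{h\in C(X,[0,1]):\ \Phi_h(A)\cap\Phi_h(B)=\emptyset\}$$
*is open and dense.*

*Proof.* The set is open because disjoint compact sets are a positive distance apart.

For density, fix $h_0\in C(X,[0,1])$ and $\varepsilon>0$. Let $A$ and $B$ have heights $n$ and $m$. By symmetry, assume $n\ge m$. Since $T$ is injective, $T^iA\cap T^iB=\emptyset$ for every $i$. By compactness we can choose $\eta>0$ such that every set $K\subset X$ of diameter less than $\eta$ has the following properties:

- (a) $h_0$ varies by less than $\varepsilon/2$ on $K$;
- (b) $K$ meets at most one level of $A$;
- (c) for each $i<n$, $K$ meets at most one of $T^iA$ and $T^iB$.

Apply Lemma 1 to $A$ and $\eta$. Take $\gamma$ from Lemma 2 for the resulting dust, and apply Lemma 1 to $B$ and $\gamma$. The union of the two dusts is an $\eta$-dust $C$ that contains more than half of $O(z)$ for every $z\in A\cup B$.

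By (a), we can assign to the grains $K$ of $C$ pairwise distinct numbers $c_K\in[0,1]$ with $|c_K-h_0|\le\varepsilon$ on $K$. By Tietze's theorem there is a continuous $u\colon X\to[-\varepsilon,\varepsilon]$ equal to $c_K-h_0$ on each $K$. Put
$$h=\max\{0,\min\{1,h_0+u\}\}.$$
Then $\|h-h_0\|_\infty\le\varepsilon$, and $h=c_K$ on each grain $K$.

Suppose that $\Phi_h(x)=\Phi_h(y)$ for some $x\in A$ and $y\in B$. The set
$$I=\{0\le i<n:\ T^ix\in C\}$$
has more than $n/2$ elements. By (b), the points $T^ix$ with $i\in I$ lie in distinct grains. So the values $h(T^iy)=h(T^ix)$ with $i\in I$ are distinct, and hence the points $T^iy$ with $i\in I$ are distinct.

Since $|I|>n/2\ge m/2$, these points make up more than half of $O(y)$. The set $C$ also contains more than half of $O(y)$, so $T^iy\in C$ for some $i\in I$. For this $i$, the points $T^ix$ and $T^iy$ both lie in $C$ and have the same value of $h$. They therefore lie in the same grain, contradicting (c). Thus $h\in D(A,B)$. ∎

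**Proof of Theorem A.** Let $Q$ range over the closed balls with rational radius and centre in a fixed countable dense subset of $X$. Let $\mathcal B$ be the countable family of those sets $Q\cap X_n$ that are bases of height $n$, for $1\le n\le 2d+1$.

Let $x\in X$ and $n=|O(x)|$. Since $T$ is injective, a repetition among $x,\dots,T^{2d}x$ forces $x$ to be periodic, with period $n$. So in every case $x\in X_n$, and the points $x,\dots,T^{n-1}x$ are distinct. By continuity, $Q\cap X_n$ is a base of height $n$ for every sufficiently small $Q$ containing $x$.

Any two distinct points therefore lie in disjoint members of $\mathcal B$. Hence
$$\{h:\Phi_h\text{ is injective}\}=\bigcap_{\substack{A,B\in\mathcal B\\ A\cap B=\emptyset}}D(A,B).$$
By Proposition 3 and Baire's theorem, this is a dense $G_\delta$ set. Since $X$ is compact, $\Phi_h$ is an embedding whenever it is injective. ∎

## 3. Complements

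Nothing in this section is needed for Theorem A.

### Why we count points rather than times

The argument in [Ka] uses a dust that each orbit misses at no more than $d$ of the $2d+1$ times. Under the hypotheses of Theorem A, such a dust need not exist. Take
$$X=([0,1]^2\times\mathbb Z/5)\ \sqcup\ ([0,1]^3\times\mathbb Z/7),$$
and let $T$ add $1$ to the last coordinate. The hypotheses hold with $d=3$.

Let $C$ be an $\eta$-dust. Intersect its grains with $[0,1]^2\times\{0\}$ and with $[0,1]^2\times\{1\}$, and project these intersections to the square. No point lies in three of the resulting closed sets. For small $\eta$, Lebesgue's covering theorem shows that they do not cover the square. So some $x$ of period $5$ has $x,Tx\notin C$. Its orbit misses $C$ at the four times $0,1,5,6$ out of seven.

### Finite families of maps

The same proof gives a more general statement. For injective maps it is [GLM, Theorem 1.5].

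**Theorem B.** *Let $X,Y$ be compact metric spaces, let $g_1,\dots,g_N\colon X\to Y$ be continuous and locally injective, and let $r\ge1$ be an integer. For a partition $\mathcal P$ of $\{1,\dots,N\}$, let $X_{\mathcal P}$ be the set of $x$ such that $g_i(x)=g_j(x)$ exactly when $i$ and $j$ lie in the same block. Assume that $\dim X_{\mathcal P}<r|\mathcal P|/2$ for every $\mathcal P$. Then, for a dense $G_\delta$ set of $h\in C(Y,[0,1]^r)$ and all $x,y\in X$,*
$$h(g_i(x))=h(g_i(y))\text{ for all }i\quad\Longrightarrow\quad g_i(x)=g_i(y)\text{ for some }i.$$

*Proof.* Replace $Y$ by $Y\times\{1,\dots,r\}$, and replace the $g_i$ by the $rN$ maps $x\mapsto(g_i(x),l)$. The nonempty sets $X_{\mathcal P}$ are unchanged, and their numbers of blocks are multiplied by $r$. So we may assume $r=1$.

Put $O(x)=\{g_1(x),\dots,g_N(x)\}$. Call a nonempty compact set $A\subset X_{\mathcal P}$ a base of height $n=|\mathcal P|$ if every $g_i$ is injective on $A$, and $g_iA\cap g_jA=\emptyset$ whenever $i$ and $j$ lie in different blocks. Then $\dim A<n/2$. On such a base, let one map from each block take the place of $T^0,\dots,T^{n-1}$, and take dusts in $Y$.

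Lemmas 1 and 2 hold with the same proofs. Proposition 3 holds for bases satisfying $g_iA\cap g_iB=\emptyset$ for all $i$, since this is the only consequence of disjointness that its proof uses.

Finally, each point of $X_{\mathcal P}$ lies in arbitrarily small bases of the form
$$Q\cap\{x:\ g_i(x)=g_j(x)\text{ whenever $i,j$ lie in the same block of }\mathcal P\},$$
with $Q$ as before. So the pairs $(x,y)$ with $g_i(x)\ne g_i(y)$ for all $i$ form a countable union of products $A\times B$ to which Proposition 3 applies. Baire's theorem finishes the proof. ∎

This proof uses the dimension hypothesis only for bases, so it also covers the setting of [AAM]. Suppose that $T$ in Theorem A is only locally injective, and take the maps $T^0,\dots,T^{2d}$. A base of height $n\le2d$ is embedded in $P_n$ by $T^{2d}$, and so has dimension less than $n/2$. A base of height $2d+1$ has dimension at most $d$. Hence, for a dense $G_\delta$ set of $h$, the equality $\Phi_h(x)=\Phi_h(y)$ implies $T^{2d}x=T^{2d}y$.
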